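# Tight Guarantees for Maximizing Non-submodular Functions through Cross-Monotone Shares, with Applications

Claude

*Autonomous unpublished manuscript*

## Abstract

We study constrained maximization of nondecreasing set functions whose submodularity ratio can be arbitrarily small. In place of diminishing marginal gains, we assume that a fraction θ of the value of each set can be divided among its elements so that no share grows when the set grows. We prove that the optimal approximation ratio for this class, under cardinality and partition constraints, is exactly θ/2. The ratio remains Ω(θ/p) under p arbitrary matroids. Access to the shares is necessary: with value queries alone, no efficient algorithm achieves a constant ratio, even for θ = 1. As applications, we obtain data-independent constant ratios for every concave spectral objective and for max-min network design under matroid constraints. The spectral objectives include Bayesian A-optimality, on which we show that Greedy can be arbitrarily bad. A separate rounding argument gives ratio 1/2 for the semidefinite analogue of facility location, which includes optimal coding for classical-quantum channels.

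## 1 Introduction

Experimental design, sensor placement and network planning all lead to the problem

$$\max_{S\subseteq V,\ |S|\le K}F(S),\tag{P}$$

where $F$ is nondecreasing and $F(\emptyset)=0$. If $F$ is submodular, Greedy achieves the ratio $1-1/e$ (Nemhauser et al., 1978). Building on Das and Kempe (2011), Bian et al. (2017) extended this to all nondecreasing functions. Their guarantee is $\frac1\alpha(1-e^{-\alpha\gamma})$, where $\gamma$ is the submodularity ratio and $\alpha$ the curvature.

This guarantee is at most $\gamma$. For the objectives that motivated it, such as Bayesian A-optimality, $\gamma$ depends on the data and can tend to zero. In terms of $\gamma$ alone, no efficient algorithm beats $1-e^{-\gamma}$ (Harshaw et al., 2019). This leaves open whether such objectives have guarantees that do not depend on the data, and which property would provide them.

In this paper we give such a property, borrowed from cost sharing. Instead of asking how much an element adds to a set, we ask how much of the set's value can be credited to it. These credits can have diminishing returns even when the marginal gains do not. Our main contributions are:

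- We determine the exact approximability of (P) for functions with cross-monotone shares, and extend the guarantee to matroids and their intersections (Theorems 1 and 2).
- We obtain ratio $1/4-\varepsilon$ for $\operatorname{tr}\varphi(\sum_{i\in S}A_i)$, for all positive semidefinite $A_i$ and all concave nondecreasing $\varphi$. The ratio is $1/2-\varepsilon$ for operator monotone $\varphi$. In contrast, the worst-case ratio of Greedy on Bayesian A-optimality is $\tilde\Theta(1/\sqrt s)$ at large signal-to-noise ratio $s$.
- We give constant ratios for max-min Steiner tree, Steiner forest and facility location under any matroid. For the two Steiner problems, the previous factors known to us are logarithmic.
- We give a dimension-free ratio $1/2$ for a semidefinite objective whose submodularity ratio is arbitrarily small already for $2\times2$ matrices (Theorem 3).

**Notation.** We write $n=|V|\ge2$, $S+i=S\cup\{i\}$ and $\rho_\Omega(S)=F(S\cup\Omega)-F(S)$. The submodularity ratio is the largest $\gamma$ with $\sum_{i\in\Omega\setminus S}\rho_i(S)\ge\gamma\rho_\Omega(S)$ for all $S,\Omega$. OPT is the optimal value, and $\|\cdot\|$ is the Euclidean or operator norm. We assume that every singleton is feasible. Numerical steps, such as projections and eigendecompositions, are treated as exact.

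## 2 Shares and the Sharing Ratio

**Definition 1 (Shares).** A *share rule* assigns a number $u_i(S)\ge0$ to each $i\in S\subseteq V$. Write $U(S)=\sum_{i\in S}u_i(S)$. The rule is *cross-monotone* if

$$u_i(T)\le u_i(S)\quad\text{whenever } i\in S\subseteq T.$$

It has *sharing ratio* $\theta\in(0,1]$ for $F$ if

$$\theta F(S)\le U(S)\le F(S)\quad\text{for all } S.$$

A *share query* returns $u_i(S)$.

**Remark 1.** a) Every nondecreasing submodular function has a cross-monotone rule with $\theta=1$: let $u_i(S)$ be the marginal gain of $i$ over the elements of $S$ that precede it in a fixed order.

b) A constant $\theta$ does not imply $\gamma>0$. On the unit cycle $r,a,v,b$, let $F(S)$ be the cost of connecting $S$ to $r$. Then $F(\{v\})=F(\{v,a\})=F(\{v,b\})=2$ and $F(\{v,a,b\})=3$, so $\gamma=0$. Steiner tree costs have rules with $\theta=1/2$ (Section 4.3).

For general constraints we use a notion of Chekuri et al. (2014). Let $\mathcal I$ be a down-closed family of feasible sets. Let $P\subseteq[0,1]^n$ be a polytope with a separation oracle that contains their indicator vectors. Let $R(x)$ contain each $i$ independently with probability $x_i$.

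**Definition 2 (Contention resolution).** A *monotone $(b,c)$-scheme*, with $b,c\in(0,1]$, gives for each $x\in bP$ a random map $\pi_x$ such that:

- $\pi_x(A)\subseteq A$ and $\pi_x(A)\in\mathcal I$;
- $\Pr[i\in\pi_x(R(x))\mid i\in R(x)]\ge c$ whenever $x_i>0$;
- $\Pr[i\in\pi_x(A)]$ is nonincreasing in $A$ among the sets containing $i$.

Chekuri et al. prove that every matroid polytope has a monotone $(b,(1-e^{-b})/b)$-scheme, implementable in polynomial time with arbitrarily small loss. They also show that under intersection of constraints the values of $c$ multiply.

## 3 Approximation Guarantee

**Theorem 1.** *Let $F$ be nondecreasing, with a cross-monotone rule of sharing ratio $\theta$, and let $\varepsilon\in(0,1)$.*

*a) Under a cardinality or partition matroid constraint of rank $K$, Algorithm 1 uses $O(nK^2\varepsilon^{-2}\log n)$ share queries and returns a feasible $S$ with*

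$$\mathbb E F(S)\ge(\theta/2-\varepsilon)\,\mathrm{OPT}.$$

*b) Under any constraint with an efficient monotone $(b,c)$-scheme, a polynomial-time algorithm returns a feasible $S$ with*

$$\mathbb E F(S)\ge\Big(\frac{bc}{1+b}\,\theta-\varepsilon\Big)\mathrm{OPT}.$$

The algorithm has $K$ *slots*, each with a list $V_j$ of allowed elements. For (P), every list is $V$. For a partition matroid, each part is the list of as many slots as its capacity.

Put $W=\max_iu_i(\{i\})$. All shares lie in $[0,W]$, and $W\le\mathrm{OPT}$. If $W=0$ then $F\equiv0$, so we assume $W>0$.

> **Algorithm 1: Share Learning**
>
> Set $w_{j,i}=1$ for all slots $j$ and all $i\in V_j$. Let $T=\lceil K\varepsilon^{-2}\ln n\rceil$.
>
> For $t=1,\dots,T$:
> 1. Each slot $j$ independently draws $e_j\in V_j$ with probability proportional to $w_{j,\cdot}$. Put $S_t=\{e_1,\dots,e_K\}$ and $S_t^{-j}=\{e_l:l\ne j\}$.
> 2. Put $g^t_{j,i}=u_i(S_t^{-j}+i)$ if $i\notin S_t^{-j}$, and $g^t_{j,i}=0$ otherwise.
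> 3. Update $w_{j,i}\leftarrow w_{j,i}(1+\varepsilon g^t_{j,i}/W)$.
>
> Output the set $S_t$ with the largest $U(S_t)$.

### 3.1 Interpreting Theorem 1

For $\theta=1$ the guarantee is $1/2$, whatever the submodularity ratio and curvature. By Theorem 2 below, the drop from $1-1/e$ to $1/2$ is the exact price of passing from submodular functions to this larger class.

For one arbitrary matroid, $b=1$ gives $\frac12(1-1/e)\theta-\varepsilon$. For $p$ matroids, $b=1/p$ gives $c\ge(1-b/2)^p\ge1/2$, and hence the ratio $\theta/(2p+2)-\varepsilon$.

Neither algorithm evaluates $F$. The theorem therefore also applies when $F$ is NP-hard to compute.

### 3.2 Proof of Theorem 1

**Proof overview.** The shares at any set $S$ give a modular upper bound on $F$ (Lemma 1). If no feasible set could earn more than $U(S)$ against $S$, that bound would give $\theta\,\mathrm{OPT}\le2U(S)$. We have no potential function that leads to such a set. Regret minimization instead produces a sequence of sets with this property on average.

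**The proof.** Fix an optimal set $O$.

**Lemma 1.** *For every $S\subseteq V$,*

$$\theta F(O)\le U(S)+\sum_{o\in O\setminus S}u_o(S+o).$$

*Proof.* We have $\theta F(O)\le\theta F(S\cup O)\le U(S\cup O)$. By cross-monotonicity, $u_i(S\cup O)\le u_i(S)$ for $i\in S$, and $u_o(S\cup O)\le u_o(S+o)$ for $o\in O\setminus S$. ∎

*Part a).* Let $p_j^t$ be the distribution used by slot $j$ in round $t$. The final total weight of this slot is at most $n\exp(\frac\varepsilon W\sum_t\langle p_j^t,g_j^t\rangle)$. Since $\ln(1+\varepsilon y)\ge\varepsilon(1-\varepsilon)y$ on $[0,1]$, the final weight of $i$ is at least $\exp(\frac{\varepsilon(1-\varepsilon)}W\sum_tg^t_{j,i})$. Hence, on every run and for every $i\in V_j$,

$$\sum_t\langle p_j^t,g_j^t\rangle\ge(1-\varepsilon)\sum_tg^t_{j,i}-\frac{W\ln n}{\varepsilon}.\tag{1}$$

Given the past, $e_j$ is independent of the vector $g_j^t$, so $\mathbb E\langle p^t_j,g_j^t\rangle=\mathbb E g^t_{j,e_j}$. The number $g^t_{j,e_j}$ equals $u_{e_j}(S_t)$ if no other slot drew $e_j$, and is zero otherwise. Therefore

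$$\sum_j\mathbb E\langle p_j^t,g_j^t\rangle\le\mathbb E U(S_t).\tag{2}$$

Assign the elements $o\in O$ to distinct slots $j(o)$ with $o\in V_{j(o)}$. If $o\notin S_t$, cross-monotonicity gives $g^t_{j(o),o}\ge u_o(S_t+o)$. By Lemma 1,

$$\sum_{o\in O}g^t_{j(o),o}\ge\theta\,\mathrm{OPT}-U(S_t).\tag{3}$$

Let $\bar U=\frac1T\sum_t\mathbb EU(S_t)$. Sum (1) over the pairs $(j(o),o)$, and note that the other slots have nonnegative gains. With (2) and (3), this gives

$$\bar U\ge(1-\varepsilon)(\theta\,\mathrm{OPT}-\bar U)-\varepsilon W.$$

So $2\bar U\ge(\theta-2\varepsilon)\mathrm{OPT}$. The output satisfies $\mathbb EF(S)\ge\mathbb E\max_tU(S_t)\ge\bar U$, and each round uses $O(nK)$ queries.

*Part b).* Let $T=\lceil n^2/\varepsilon^2\rceil$, $\eta=1/(W\sqrt T)$ and $x_1=0$. In round $t$:

1. Draw $R_t=R(x_t)$ and put $S_t=\pi_{x_t}(R_t)$.
2. Put $g_{t,i}=u_i(R_t+i)$ for all $i$.
3. Let $x_{t+1}$ be the Euclidean projection of $x_t+\eta g_t$ onto $bP$.

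Output the $S_t$ with the largest $U(S_t)$.

Put $y=b\mathbf 1_O\in bP$. Projection does not increase the distance to $y$, so

$$2\eta\langle g_t,y-x_t\rangle\le\|x_t-y\|^2-\|x_{t+1}-y\|^2+\eta^2nW^2.$$

Summing over $t$ gives $\sum_t\langle g_t,y-x_t\rangle\le nW\sqrt T$.

The value $g_{t,i}$ does not depend on whether $i\in R_t$, so $\mathbb E\langle g_t,x_t\rangle=\mathbb EU(R_t)$. Lemma 1 gives $\langle g_t,y\rangle\ge b(\theta\,\mathrm{OPT}-U(R_t))$. Thus

$$\frac{1+b}T\sum_t\mathbb EU(R_t)\ge(b\theta-\varepsilon)\mathrm{OPT}.\tag{4}$$

Now condition on $x_t$ and on $i\in R_t$. Both $u_i(R_t)$ and $\Pr[i\in S_t\mid R_t]$ are nonincreasing functions of the independently sampled set $R_t\setminus\{i\}$. By Harris' inequality they are nonnegatively correlated. Together with cross-monotonicity, this gives

$$\mathbb EU(S_t)\ge\mathbb E\sum_{i\in S_t}u_i(R_t)\ge c\,\mathbb EU(R_t).$$

Combining this with (4) proves b). ∎

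### 3.3 Tightness Result

**Theorem 2.** *Consider randomized algorithms for (P) on nondecreasing functions with cross-monotone rules.*

*a) For every $\theta\in(0,1]$ and $\varepsilon>0$, achieving expected ratio $\theta/2+\varepsilon$ requires $e^{\Omega(n)}$ queries, even if both value and share queries are allowed.*

*b) Let $\theta=1$ and $\varepsilon\in(0,1/3)$. An algorithm that makes at most $e^{n^\varepsilon/12}$ value queries and no share queries has worst-case expected ratio $O(n^{-1/3+\varepsilon})$.*

*Proof.* Both constructions hide a uniformly random $K$-set $O$. Write $m=|S|$, and call $S$ *revealing* if

$$m<\delta n/2\quad\text{and}\quad|S\cap O|>\delta K.$$

By the Chernoff bound for hypergeometric variables, a fixed set is revealing with probability at most $e^{-\delta K/6}$.

In both constructions, the permitted oracle answers at a non-revealing set depend only on $m$. Fix the random bits of an algorithm making $q$ queries, and run it on these size-dependent answers. Its queries and output then do not depend on $O$. With probability at least $1-(q+1)e^{-\delta K/6}$, none of them is revealing, and this run coincides with the true run. It remains to define the functions and to compare $O$ with a feasible non-revealing set.

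a) Let $1/\delta$ be a large integer, $n=2K/\delta^2$, and $z=(|S\cap O|-\delta K)_+$. Give each $i\in S$ the share

$$u_i(S)=\frac1{\max\{m,\ K+(1-\delta)(m-z)\}}.$$

Adding an element raises $m-z$ by an amount in $[0,1]$, so the rule is cross-monotone. Its total is

$$U(S)=\min\Big\{1,\ \frac m{K+(1-\delta)(m-z)}\Big\}.$$

This is nondecreasing: the denominator is at least $(1-\delta)m$, and it grows by at most $1-\delta$ per added element.

Put $F(S)=U(S)/\theta$ if $z>0$ or $m\ge K/\delta$, and $F(S)=U(S)$ otherwise. The first condition is preserved under adding elements. So $F$ is nondecreasing, and the rule has sharing ratio $\theta$.

If $m\ge K/\delta=\delta n/2$, every share equals $1/m$. Smaller non-revealing sets have $z=0$. Hence the answers at non-revealing sets depend only on $m$.

We have $F(O)\ge1/(\theta(1+\delta))$, while a feasible non-revealing set has value at most $1/(2-\delta)$. The expected ratio is therefore at most

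$$\theta\,\frac{1+\delta}{2-\delta}+(q+1)e^{-\delta K/6}.$$

Choosing $\delta$ small in terms of $\varepsilon$ proves a).

b) Let $\delta=n^{-1/3}$, $K=\lceil n^{1/3+\varepsilon}\rceil$, $y=|S\cap O|/K$ and $\tau=\min\{1,2m/(\delta n)\}$. For $S\ne\emptyset$ put

$$F(S)=\delta+\tau+(1-\tau)\max\{y,\delta\},\qquad u_i(S)=\frac{\mathbf 1[i\in O]}K+\frac{F(S)-y}m.$$

Then $F$ is nondecreasing and $U=F$. Moreover,

$$\frac{F(S)-y}m=\frac{\delta+(\delta-y)_+}m+\frac\tau m\big(1-\max\{y,\delta\}\big).$$

Each term is a product of nonnegative nonincreasing functions of $S$, so the rule is cross-monotone.

At a non-revealing set, $\tau=1$ or $y\le\delta$, so $F$ depends only on $m$. For large $n$, a feasible non-revealing set has value at most $2\delta+2K/(\delta n)=O(n^{-1/3+\varepsilon})$, while $F(O)\ge1$. Since $\delta K\ge n^\varepsilon$, the failure probability is negligible. ∎

## 4 Applications

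We now construct or recall share rules for concrete objectives, and treat one further objective directly. The omitted proofs are in the Appendix.

### 4.1 Bayesian A-optimality in Experimental Design

Take a linear Gaussian model with an isotropic prior, as in Bian et al. (2017). After rescaling, the reduction in total posterior variance is

$$F_A(S)=\operatorname{tr}\big(I-(I+A_S)^{-1}\big),\qquad A_S=\sum_{i\in S}A_i.$$

Here $A_i\succeq0$ is the information matrix of experiment $i$. A scalar measurement has $A_i=x_ix_i^\top$, and $s=\max_i\|x_i\|^2$ is the signal-to-noise ratio.

Harshaw et al. (2019) proved $\gamma\ge1/(1+s)$. The next proposition improves this bound and shows that the dependence on $s$ is a real defect of Greedy.

**Proposition 1.** *For scalar measurements:*

*a) The submodularity ratio of $F_A$ is at least $1/(1+\sqrt s)$.*

*b) For all large $s$, there is an instance on which Greedy, with suitable tie-breaking, achieves ratio $O(\sqrt{(\log s)/s})$.*

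Shares do not have this defect. The ridge leverage score

$$u_i(S)=\operatorname{tr}\big(A_i(I+A_S)^{-1}\big)$$

is cross-monotone, because matrix inversion reverses the semidefinite order. The scores sum to $F_A(S)$, so $\theta=1$. Theorem 1 thus applies at every noise level and for information matrices of any rank.

### 4.2 Concave Spectral Functions

Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\varphi(0)=0$. Put

$$F_\varphi(S)=\operatorname{tr}\varphi(A_S).$$

The choice $\varphi(x)=x/(1+x)$ gives $F_A$, and $\sqrt x$ gives the nuclear norm of the selected data. The choice $\min\{x,1\}$ gives a matrix version of maximum coverage.

**Proposition 2.** *The function $F_\varphi$ is nondecreasing and has a cross-monotone rule with $\theta=1/2$. If $\varphi$ is operator monotone, it has one with $\theta=1$.*

*Proof.* Monotonicity follows from Weyl's inequalities. For $a\ge0$ and a measure $\nu$ on $(0,\infty)$, define

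$$\psi(x)=ax+\int\frac{xt}{x+t}\,d\nu(t),\qquad u_i(S)=a\operatorname{tr}A_i+\int t\operatorname{tr}\big(A_i(tI+A_S)^{-1}\big)\,d\nu(t).$$

As in Section 4.1, this rule is cross-monotone, and $U(S)=\operatorname{tr}\psi(A_S)$.

By Löwner's theorem, every operator monotone $\varphi$ in our class equals such a $\psi$. A general $\varphi$ can be written as

$$\varphi(x)=ax+\int\min\{x,t\}\,d\nu(t),\qquad\nu=-\varphi''.$$

Since $\frac12\min\{x,t\}\le\frac{xt}{x+t}\le\min\{x,t\}$, the corresponding $\psi$ satisfies $\varphi/2\le\psi\le\varphi$. ∎

A share query needs one eigendecomposition of $A_S$ and the values of $\psi(x)/x$ at its nonzero eigenvalues. For piecewise linear $\varphi$, each such value is a finite sum.

### 4.3 Max-Min Network Design

Let $F(S)$ be the minimum cost of serving a set $S$ of demands. Maximizing $F$ finds the most expensive admissible scenario, a basic task in robust optimization (Feige et al., 2007).

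Polynomial-time cross-monotone rules with the sharing ratios below are known. Theorem 1 turns them into the following approximation ratios, each up to $\varepsilon$.

| Cost $F(S)$ | Source of the rule | $\theta$ | Partition matroid | Any matroid |
|---|---|---|---|---|
| Rooted Steiner tree | Jain and Vazirani (2001) | 1/2 | 1/4 | 0.158 |
| Steiner forest | Könemann et al. (2008) | 1/2 | 1/4 | 0.158 |
| Metric facility location | Pál and Tardos (2003) | 1/3 | 1/6 | 0.105 |

Under $p$ matroids, all three ratios are $\Omega(1/p)$. Gupta et al. (2016) reduce such problems to online algorithms, which costs an additional logarithmic factor for the Steiner problems.

### 4.4 Semidefinite Programs with a Cardinality Constraint

For Hermitian matrices $Q_i\succeq0$, let

$$F(S)=\max\Big\{\sum_{i\in S}\operatorname{tr}(Q_iM_i):\ M_i\succeq0,\ \sum_{i\in S}M_i\preceq I\Big\}.\tag{5}$$

For diagonal $Q_i$, this is the submodular facility location utility. For density matrices, $F(S)/K$ is the optimal probability of decoding the $K$ codewords in $S$ over a classical-quantum channel.

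The submodularity ratio of (5) can be arbitrarily small. For $v$ in the unit disk, take

$$Q_v=\tfrac12\begin{pmatrix}1+v_1&v_2\\v_2&1-v_1\end{pmatrix}.$$

By duality, $F(S)=\min\{\operatorname{tr}Y:Y\succeq Q_v\ \forall v\in S\}$ for nonempty $S$. This equals one plus the radius of the smallest disk containing $S$. Given $S=\{\pm(1-\varepsilon,0)\}$, each of the points $\pm(0,1)$ gains $\varepsilon^2/2$, while together they gain $\varepsilon$. Hence $\gamma\le\varepsilon$.

We do not know a good share rule for (5). However, one can again compare each sampled element with an independent sample of the others. Consider the relaxation

$$\mathrm{SDP}=\max\Big\{\sum_i\operatorname{tr}(Q_iR_i):\ 0\preceq R_i\preceq x_iI,\ \sum_iR_i\preceq I,\ \sum_ix_i=K\Big\}.$$

Every feasible set gives a feasible point, so $\mathrm{SDP}\ge\mathrm{OPT}$.

**Theorem 3.** *Let $(x,R)$ be opt&#8203;imal for the relaxation. Let $S$ be the set of outcomes of $K$ independent draws from $x/K$. Then $\mathbb EF(S)\ge\mathrm{SDP}/2$.*

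## 5 Related Work

**Submodularity ratio and curvature.** The framework of Bian et al. (2017) was followed by guarantees under matroid constraints (Chen et al., 2018; Thiery and Ward, 2022; Fu et al., 2026). All of them vanish as $\gamma\to0$. Bilmes et al. (2026) study spectral objectives through submodularity and its weak forms. Udwani (2021) obtains constant ratios for a different class, the functions with a submodular order.

**Cost sharing.** Cross-monotone rules go back to Sprumont (1990) and Moulin and Shenker (2001). Lemma 1 is essentially the inequality by which Agrawal et al. (2012) bound the correlation gap of functions with such rules. Linhares and Swamy (2019) use shares with an additional property in a greedy algorithm for max-min facility location under a cardinality constraint. To our knowledge, neither the general guarantee nor the matching lower bound was known.

**Relation to learning in games.** The factor two has the same origin as in the valid utility games of Vetta (2002), and Blum et al. (2008) extended such bounds to no-regret play. Those results assume a submodular social objective. The use of one learner per slot is due to Streeter and Golovin (2008), and part b) uses the online gradient method of Zinkevich (2003). The lower bounds follow the hidden-set method of Mirrokni et al. (2008).

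**Experimental design.** Dereziński et al. (2020) approximate the posterior variance when the budget is large compared with the effective dimension. Mussmann (2026) bounds the posterior risk of the greedy design. We instead approximate the variance reduction, for every budget. Ridge leverage scores are standard (Alaoui and Mahoney, 2015), and Proposition 1b) adapts the matrix of Kahan (1966).

**Channel coding.** Barman and Fawzi (2018) obtain ratio $1-1/e$ for classical channels. The multiplicative guarantees we know of for classical-quantum channels depend on the dimension (Fawzi et al., 2019; Oufkir and Berta, 2024). The truncation and iteration in the proof of Theorem 3 follow Haagerup and Musat (2007).

## 6 Conclusion

Cross-monotone shares give approximation guarantees that do not involve the submodularity ratio. Under cardinality and partition constraints, the best possible guarantee is $\theta/2$, and value queries cannot replace the shares. This yields data-independent constants for spectral design objectives, including one on which Greedy has none. We do not claim that the constant for general matroids, or the constants in the individual applications, are optimal.

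## Appendix

### A. Proof of Proposition 1

Let $X$ have the vectors of $S$ as its columns, and put $N=(I+XX^\top)^{-1}$. By the Sherman–Morrison formula, the gain from adding $x$ is

$$\frac{\|Nx\|^2}{1+x^\top Nx}\le1.\tag{6}$$

**a)** Put $m_i=\|Nx_i\|^2$. The map $A\mapsto-\operatorname{tr}(I+A)^{-1}$ is concave, with gradient $N^2$ at $A_S$.

First add the elements of $\Omega\setminus S$ with $m_i\le1$. By concavity, they gain at most $\sum m_i$. By (6), each remaining element then gains at most one. Hence

$$\rho_\Omega(S)\le\sum_{i\in\Omega\setminus S}\min\{m_i,1\}.$$

Also $x_i^\top Nx_i\le\sqrt{sm_i}$, so

$$\rho_i(S)\ge\frac{m_i}{1+\sqrt{sm_i}}\ge\frac{\min\{m_i,1\}}{1+\sqrt s}.$$

Summing over $i\in\Omega\setminus S$ proves a).

**b)** Put $a=(I+X^\top X)^{-1}X^\top x$. Then $Nx=x-Xa$ and $x^\top Nx=\|Nx\|^2+\|a\|^2$. Both $a$ and $\|x\|^2-\|Nx\|^2$ depend only on $X^\top x$. So among vectors with the same $X^\top x$, the gain (6) is nondecreasing in $\|x\|$.

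*The instance.* Let $c=1/\ln s$ and $r=\sqrt{1-c^2}$. Let $p$ be the largest integer with

$$q:=(1+c)^{2p}\le\sqrt{s/c}.$$

For large $s$ we have $q\ge\frac14\sqrt{s/c}$ and $p\le c^{-2}$, and hence $r^{2p}\ge1/4$.

In $\mathbb R^p$, with standard basis $e_1,\dots,e_p$, define

$$z_j=-c\sum_{l<j}r^{l-1}e_l,\qquad y_j=z_j+r^{j-1}e_j,\qquad z=z_{p+1}.$$

Then $\|y_j\|=1$ and $\|z\|^2=1-r^{2p}$.

Take $2K$ further orthonormal directions $f_l,f'_l$, orthogonal to $\mathbb R^p$. Put $\delta=C/\sqrt{cs}$ for a large constant $C$. The ground set consists of:

- $p$ *decoys* $\sqrt s\,y_j$;
- $K$ *good* vectors $\sqrt s\,z+f_l$;
- $K$ *fillers* $\sqrt\delta\,f'_l$.

All squared norms are at most $s$. The Gram matrix of the good vectors dominates $I$, so $\mathrm{OPT}\ge K/2$.

*The first $p$ steps.* Suppose Greedy has taken decoys $1,\dots,j-1$. All remaining decoys and all good vectors have the same projection $\sqrt s\,z_j$ on their span. Decoy $j$ has the largest norm, so it is a best choice among them.

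Its gain is at least $sr^{2(j-1)}/(1+s)\ge1/5$, which exceeds that of a filler. Hence Greedy may take all $p$ decoys first.

*The remaining steps.* Write $Y=[y_1,\dots,y_p]=DH$. Here $D=\operatorname{diag}(r^{l-1})$, and $H$ is unit upper triangular with $-c$ above the diagonal.

For $i<j$ we have $(H^{-1})_{ij}=c(1+c)^{j-i-1}$. The row sums of $H^{-1}$ are therefore $(1+c)^{p-i}$, and its column sums are $(1+c)^{j-1}$. It follows that $\|Y^{-1}\|^2\le4q$. Since $z=-cD\mathbf 1$, it also follows that $\|Y^{-1}z\|^2=c(q-1)/(2+c)$. Thus

$$\lambda:=\lambda_{\min}(sYY^\top)\ge\frac s{4q}\ge\frac{\sqrt{cs}}4\ge1,$$

and

$$h:=s\,z^\top(I+sYY^\top)^{-1}z\ge\tfrac12\|Y^{-1}z\|^2=\Omega(\sqrt{cs}).$$

A good vector $x$ now has $x^\top Nx=h+1$ and $\|Nx\|^2\le h/\lambda+1$. Its gain is at most $1/\lambda+1/h=O(1/\sqrt{cs})$.

For large $C$, this is below the gain $\delta/(1+\delta)$ of a filler. Fillers are orthogonal to all other vectors, so choosing one changes no other gain. Greedy therefore takes only fillers from now on, and its value is at most $p+K\delta$. For $K\ge p/\delta$, its ratio is at most $4\delta=O(\sqrt{(\log s)/s})$. ∎

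### B. Proof of Theorem 3

Discard the indices with $x_i=0$, and let $e_1,\dots,e_K$ be the draws. Call a family of square matrices $B=(B_i)$ *admissible* if

$$\|B_i\|\le1\ \text{ for all } i,\qquad\sum_ix_iB_i^*B_i\preceq I.$$

Below, $Z$ denotes a function of the draws whose value is a column of $K$ square blocks $Z_1,\dots,Z_K$.

**Lemma 2.** *For every admissible $B$ there are an admissible $B'$ and a $Z$ such that $\|Z\|\le1/\sqrt2$ always, and*

$$\mathbb E[Z_j\mid e_j=i]=B_i-\tfrac12B_i'\quad\text{for all } i,j.$$

*Proof.* Let $L$ be the column with blocks $B_{e_j}$, and put $G=L^*L=\sum_jB_{e_j}^*B_{e_j}$. Independence and admissibility give

$$\mathbb E[G\mid e_j=i]\preceq2I,$$

$$\mathbb EG^2=K\,\mathbb E(B_{e_1}^*B_{e_1})^2+K(K-1)\big(\mathbb EB_{e_1}^*B_{e_1}\big)^2\preceq2I.$$

Let $h(t)=(1-1/\sqrt{2t})_+$, with $h(0)=0$. The inequality $1-1/v\le v/4$ for $v>0$ gives $h(t)^2\le t/8$.

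Define

$$Z=L(I-h(G)),\qquad B_i'=2\,\mathbb E[B_ih(G)\mid e_j=i].$$

By symmetry, $B_i'$ does not depend on $j$, and the stated identity holds. Also $Z^*Z=G(I-h(G))^2\preceq I/2$.

For a random matrix $C$ we have $(\mathbb EC)(\mathbb EC)^*\preceq\mathbb E[CC^*]$ and $(\mathbb EC)^*(\mathbb EC)\preceq\mathbb E[C^*C]$. The first inequality gives

$$B_i'B_i'^*\preceq\tfrac12B_i\,\mathbb E[G\mid e_j=i]\,B_i^*\preceq I.$$

The second gives

$$\sum_ix_iB_i'^*B_i'\preceq4\,\mathbb E[h(G)Gh(G)]\preceq\tfrac12\mathbb EG^2\preceq I.$$

So $B'$ is admissible. ∎

The family $B_i=(R_i/x_i)^{1/2}$ is admissible. Apply Lemma 2 to $B$, then to $B'$, and so on, obtaining $Z^{(0)},Z^{(1)},\dots$. Put $Z=\sum_{l\ge0}2^{-l}Z^{(l)}$. Then $\|Z\|\le\sqrt2$, and the conditional expectations telescope to

$$\mathbb E[Z_j\mid e_j=i]=B_i.$$

The matrices $M_i=\frac12\sum_{j:e_j=i}Z_j^*Z_j$ sum to $Z^*Z/2\preceq I$, so they are feasible in (5). Moreover, $\mathbb E[Z_j^*Z_j\mid e_j=i]\succeq B_i^*B_i=R_i/x_i$. Therefore

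$$\mathbb EF(S)\ge\frac12\sum_{j=1}^K\sum_i\frac{x_i}K\operatorname{tr}\Big(Q_i\frac{R_i}{x_i}\Big)=\frac{\mathrm{SDP}}2.\qquad∎$$
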